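\documentclass{ptephy_v1}

\usepackage{bm,amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nA}{n_{\rm A}}
\newcommand{\nB}{n_{\rm B}}

\begin{document}

\title{Lifetime and drift of the transition between vacuum and finite-density states in the Bose-Hubbard model with sublattice dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}%
We study the exact Lindblad dynamics of hardcore bosons on bipartite lattices with large coordination number $z$, where one sublattice is dephased by inelastic light scattering. Gutzwiller simulations at $z=\infty$ have shown that the other sublattice is emptied if the filling $\nu$ is below $1/4$. We prove that the many-body dynamics displays this transition throughout the time window $1\ll t\ll z$, for every dissipation strength, on every regular bipartite lattice, and uniformly in the volume. On the hypercubic lattice the window is optimal: the vacuum survives if and only if $t/z\to0$. Above the transition, the sublattice without dissipation carries a condensate. On the Bethe lattice we derive its exact decay law in the rescaled time $\tau\propto t/z$. The condensate density is $[1-(1+\tau)(4\nu-2)^2]/4$ as long as this is positive, so that the filling at which it vanishes drifts from $1/4$ to $1/2-1/(4\sqrt{1+\tau})$.
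\end{abstract}

\subjectindex{A63, I22}

\maketitle

\section{Introduction}
\label{sec:introduction}
Ultracold atoms in optical lattices allow one to study how engineered dissipation competes with coherent many-body motion~\cite{daley,fazio}. Inelastic light scattering is a particularly simple case, because it destroys local phase coherence and conserves the particle number~\cite{patil,luschen,bouganne}. A standard theoretical tool for such systems is the Gutzwiller approximation, which predicts various transitions of the steady state~\cite{diehl,tomadin}.

Asai, Goto, and Danshita~\cite{asai} have applied this approximation to hardcore bosons with light scattering on one of two sublattices. They found numerically that the other sublattice ends up empty at fillings $\nu<1/4$ and occupied at $\nu>1/4$. In their calculation the coordination number $z$ goes to infinity before the time $t$ does, which leaves open how long the transition lasts at large but finite $z$. Existing justifications of mean-field dynamics do not answer this question. They cover the closed Bose-Hubbard model in high dimensions~\cite{farhat} and Lindblad equations with all-to-all coupling~\cite{carollo,guo,amini}, but their error bounds grow at least exponentially with $t$ and hence reach logarithmic times at best. Approximate treatments of finite $z$ are available for other open systems~\cite{owen,scarlatella}, and show that fluctuations can change the long-time behavior qualitatively.

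In this paper, we analyze the model of Ref.~\cite{asai} up to times of order $z$ without any factorization assumption. After determining the long-time limit of the Gutzwiller equations analytically, we establish three results for the exact dynamics. First, on every regular bipartite lattice the sublattice densities stay at their Gutzwiller steady values for $1\ll t\ll z$. Second, on the hypercubic lattice the vacuum is lost at times of order $z$ and never returns. Its lifetime is therefore of order $z$, and the limits $z\to\infty$ and $t\to\infty$ do not commute. Third, on the Bethe lattice we solve the evolution of the finite-density state on this time scale. We find that its condensate decays linearly in time, and that the filling at which the condensate vanishes moves toward $1/2$.

We proceed as follows.
In Sec.~\ref{sec:model}, we define the model.
In Sec.~\ref{sec:method}, we prepare estimates for fluctuations and entropies.
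In Sec.~\ref{sec:result}, we state and prove the results.
In Sec.~\ref{sec:summaries}, we collect the conclusions and the remaining questions.
Two technical estimates are proved in the appendices.

\section{Model}
\label{sec:model}
We consider hardcore bosons on a bipartite lattice in which every site has $z$ neighbors. The letters $i,k$ denote sites of sublattice A, $j$ a site of sublattice B, and $x,y$ arbitrary sites. We write $x\sim y$ for neighbors. In units with $\hbar=zJ=1$, the model of Ref.~\cite{asai} is
\begin{equation}
H=\sum_{i\in{\rm A}}H_i,\qquad H_i=-\frac1z\sum_{j\sim i}(b_i^\dag b_j+b_j^\dag b_i),
\end{equation}
\begin{equation}
\frac{d\rho}{dt}=-{\rm i}[H,\rho]+\frac{\Gamma}{4}\sum_{i\in{\rm A}}(2n_i\rho n_i-n_i\rho-\rho n_i),
\label{eq:lindblad}
\end{equation}
where $n_x=b_x^\dag b_x\in\{0,1\}$ and $\Gamma>0$. We omit the chemical potential, which only rotates the global phase. The initial state is the homogeneous Gutzwiller superfluid, namely the product of $\sqrt{1-\nu}\,|0\rangle+\sqrt{\nu}\,|1\rangle$ over all sites. By particle-hole symmetry we may assume $0<\nu\le1/2$. The mean densities of the sublattices satisfy $\nA+\nB=2\nu$. We use the parameters
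\begin{equation}
\gamma=\frac\Gamma4,\qquad m=4\nu-2,\qquad \tau=\frac{2t}{\gamma z}.
\label{eq:tau}
\end{equation}
In the original units, $\tau=8zJ^2t/(\hbar^2\Gamma)$. All limits are taken at fixed $\nu$ and $\gamma$.

A finite lattice has $N$ sites in each sublattice, and $N$ may depend on $z$ in any way. The hypercubic lattice is periodic, with dimension $z/2$ and an even side length $L\ge4$. The Bethe lattice is the infinite $z$-regular tree. On it, the evolution of a local observable is defined as the limit of the evolutions on finite subgraphs, which exists in operator norm~\cite{nachtergaele}.

We introduce Pauli matrices $\bs_x$ by $b_x=(\sigma_x^1-{\rm i}\sigma_x^2)/2$ and $\sigma_x^3=2n_x-1$. Let $\Pi={\rm diag}(1,1,0)$, let $(PX)_x=z^{-1}\sum_{y\sim x}X_y$ be the average over neighbors, and let $\bm h=P\bs$. Then $H_i=-\frac12\bs_i\cdot\Pi\bm h_i$, and observables evolve with the generator
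\begin{equation}
\mathcal LF={\rm i}[H,F]+\frac\gamma2\sum_{i\in{\rm A}}(\sigma_i^3F\sigma_i^3-F).
\end{equation}
In particular,
\begin{equation}
\mathcal L\bs_i=\bs_i\times\Pi\bm h_i-\gamma\Pi\bs_i,\qquad
\mathcal L\bs_j=\bs_j\times\Pi\bm h_j .
\label{eq:heisenberg}
\end{equation}
The Leibniz rule holds for products of spins at distinct sites, provided that the order of the factors is kept.

\section{Methods}
\label{sec:method}
We write $\|F\|_\infty$ for the operator norm and $\|F\|=\av{F^\dag F}^{1/2}$ for the seminorm defined by the state at the time considered. Thus $|\av{F^\dag F'}|\le\|F\|\|F'\|$ and $\|FF'\|\le\|F\|_\infty\|F'\|$. Unless stated otherwise, $K$ and the constants in $O(\cdot)$ are independent of $z$, the volume, and the running time. An operator is called bounded if its operator norm is $O(1)$.

\subsection{Gutzwiller equations}
\label{sec:gw}
Replacing $\bm h_x$ in Eq.~(\ref{eq:heisenberg}) by its mean gives the Gutzwiller equations for the Bloch vectors $\bm a$ of A and $\bm r$ of B,
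\begin{equation}
\dot{\bm a}=\bm a\times\Pi\bm r-\gamma\Pi\bm a,\qquad \dot{\bm r}=\bm r\times\Pi\bm a .
\label{eq:gw}
\end{equation}
The condensate density on B is $|\Psi_{\rm B}|^2=|\av{b_j}|^2=|\Pi\bm r|^2/4$.

Let $\mathcal E_x$ be the normalized partial trace over site $x$, and put $\osc_xF=\|F-\mathcal E_xF\|_\infty$. In Appendix~\ref{app:variance} we show that the variance of a Hermitian local operator at time $t$ obeys
\begin{equation}
\Var_tF\le(1+2\gamma t)e^{16t}\sum_x(\osc_xF)^2 .
\label{eq:variance}
\end{equation}
For a component of $\bm h_x$ the sum is $1/z$. On a fixed time interval, the above replacement therefore changes the equation for each $\av{\bs_x}$ by $O(z^{-1/2})$. By Gronwall's inequality, the exact Bloch vectors converge to the solution of Eq.~(\ref{eq:gw}) on that interval, uniformly in the site and the lattice.

\subsection{Entropy production}
\label{sec:entropy}
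In this subsection, the lattice is finite. We use the entropy production to control long times, as is done in hydrodynamic limits~\cite{gpv}. The standard entropy inequalities needed below can be found in Ref.~\cite{ohya}. Let $S(t)$ be the von Neumann entropy of $\rho(t)$, and let $d_i=\Tr\rho(\ln\rho-\ln\rho')$ be the relative entropy with respect to $\rho'=\sigma_i^3\rho\sigma_i^3$. Equation~(\ref{eq:lindblad}) and $S\le2N\ln2$ give
\begin{equation}
\frac{\dot S}{N}=\frac\gamma2\,d,\qquad d=\frac1N\sum_{i\in{\rm A}}d_i\ge0,\qquad \int_0^\infty d(s)\,ds\le\frac{4\ln2}{\gamma}.
\label{eq:production}
\end{equation}
If $\rho$ is singular, one adds a small multiple of the identity and removes it at the end of the argument, at fixed lattice.

We call $F$ odd at $i$ if $\sigma_i^3F\sigma_i^3=-F$. For a Hermitian operator that is odd at $i$,
\begin{equation}
|\av F|\le\sqrt{d_i}\,\|F\|.
\label{eq:odd}
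\end{equation}
Indeed, $2\av F={\rm Re}\Tr F(\sqrt\rho+\sqrt{\rho'})(\sqrt\rho-\sqrt{\rho'})$. The Schwarz inequality gives Eq.~(\ref{eq:odd}), because $\Tr\rho'F^2=\|F\|^2$ and $d_i\ge-2\ln\Tr\sqrt\rho\sqrt{\rho'}\ge\Tr(\sqrt\rho-\sqrt{\rho'})^2$.

We next show that the reduced state $\rho_{\rm B}$ gains entropy only on the time scale $z$:
\begin{equation}
\frac{S(\rho_{\rm B}(t))}{N}\le f(p/3)+5\sqrt{\tau/p}\qquad\text{for every }0<p\le1,
\label{eq:SB}
\end{equation}
where $f(n)=-n\ln n-(1-n)\ln(1-n)$. To prove this, we follow the entropy of a smoothed state $\tilde\rho=\Lambda(\rho_{\rm B})$. The channel $\Lambda$ acts independently on each site of B. It does nothing with probability $1-p$, and applies each of the six rotations $U^\alpha_\pm=\exp(\pm{\rm i}\pi\sigma^\alpha/4)$ with probability $p/6$. This is a depolarizing channel that shrinks Bloch vectors by the factor $1-2p/3$. It is self-adjoint, commutes with single-site rotations, and does not decrease the entropy. Moreover, $\tilde\rho$ is invertible and $S(\tilde\rho(0))=Nf(p/3)$. Since the dissipation does not act on B,
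\begin{equation}
\frac{dS(\tilde\rho)}{dt}=-\av{{\rm i}[H,\Lambda(\ln\tilde\rho)]}
=\frac12\sum_{i\in{\rm A}}\sum_{\alpha=1,2}\av{\sigma_i^\alpha\Lambda(Y_i^\alpha)},\qquad
Y_i^\alpha={\rm i}[h_i^\alpha,\ln\tilde\rho].
\label{eq:Stilde}
\end{equation}
Each summand is odd at $i$. We now fix $i$ and $\alpha$ and drop these labels. Let $p_\mu$ be the eigenvalues of $\tilde\rho$, and let $\Delta={\rm i}[h,\tilde\rho]$. From $\Lambda(Y)^2\le\Lambda(Y^2)$ and $\ln^2(u/v)\le(u-v)^2/(uv)$ we obtain
\begin{equation}
\|\sigma\Lambda(Y)\|^2\le\Tr\tilde\rho Y^2=\sum_{\mu,\mu'}p_\mu|h_{\mu\mu'}|^2\ln^2\frac{p_\mu}{p_{\mu'}}\le\Tr\Delta\tilde\rho^{-1}\Delta .
\end{equation}

The last expression is a quantum Fisher information. We bound it by the classical simulation method of noisy quantum metrology~\cite{matsumoto,demkowicz}. Write $\tilde\rho=\mathbb E[\rho_U]$, where $\rho_U$ is the randomly rotated $\rho_{\rm B}$. Set $u_j=\pm6(1-2p/3)/p$ if $U_\pm^\alpha$ is applied at $j$, and $u_j=0$ otherwise. The identity $U_+^\alpha\omega U_+^{\alpha\dag}-U_-^\alpha\omega U_-^{\alpha\dag}={\rm i}[\sigma^\alpha,\omega]$ shows that $\Delta=\mathbb E[\bar u\rho_U]$ with $\bar u=z^{-1}\sum_{j\sim i}u_j$. The $u_j$ are independent, with mean zero and variance at most $12/p$. The operator Schwarz inequality $\Delta\tilde\rho^{-1}\Delta\le\mathbb E[\bar u^2\rho_U]$ then yields
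\begin{equation}
\Tr\Delta\tilde\rho^{-1}\Delta\le\frac{12}{pz},
\end{equation}
whatever the correlations in $\rho_{\rm B}$ are. Equations~(\ref{eq:odd}) and (\ref{eq:Stilde}) now give $dS(\tilde\rho)/dt\le N\sqrt{12d/(pz)}$. By Eq.~(\ref{eq:production}), the time integral is at most $N\sqrt{24\tau\ln2/p}$, which proves Eq.~(\ref{eq:SB}).

\subsection{Fluctuations on the Bethe lattice}
\label{sec:tree}
On the Bethe lattice, Eq.~(\ref{eq:variance}) implies a bound that is uniform in time. Let $X=(X_x)$ be a covariant family of Hermitian local operators on one sublattice. By this we mean that every automorphism $g$ preserving the sublattices maps $X_x$ to $X_{gx}$. Then $\av X$ and $\|X\|$ do not depend on the site, and at all times
\begin{equation}
\|PX-\av X\|\le\frac{2}{\sqrt z}\,\|X-\av X\|.
\label{eq:tree}
\end{equation}
This is a quantum counterpart of the spectral bound for factors of independent random variables on trees~\cite{backhausz}.

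For the proof, assume $\av X=0$ and put $c_n=\|P^nX\|$. For covariant families on opposite sublattices and $x\sim y$, symmetry gives $\av{(PX)_yX'_y}=\av{X_xX'_y}=\av{X_x(PX')_x}$. Hence $c_n^2\le c_{n-1}c_{n+1}$, so that $c_1/c_0\le(c_n/c_0)^{1/n}$ whenever $c_1\ne0$. The norm of $P$ on square-summable functions on the tree is $2\sqrt{z-1}/z$~\cite{kesten}. Equation~(\ref{eq:variance}) thus gives $c_n^2\le K'\sum_y[(P^n)_{xy}]^2\le K'(4/z)^n$, where $K'$ depends on $t$, $z$, and $X$ but not on $n$. Letting $n\to\infty$ removes $K'$ and proves Eq.~(\ref{eq:tree}).

\section{Results}
\label{sec:result}

\subsection{Infinite coordination number}
\label{sec:infinite}
In this subsection, we prove the numerical finding of Ref.~\cite{asai}, which is an input to the later results. For every $\Gamma>0$, the solution of Eq.~(\ref{eq:gw}) satisfies $\Pi\bm a\to0$ as $t\to\infty$, and the densities converge to
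\begin{equation}
\nA^*=\min\{2\nu,\tfrac12\},\qquad \nB^*=\max\{0,2\nu-\tfrac12\},\qquad |\Psi_{\rm B}|^2\to\nB^*(1-\nB^*).
\label{eq:steady}
\end{equation}
The finite-density state is thus a condensate on B. Particle-hole symmetry gives a second transition at $\nu=3/4$.

Put $u=a_1+{\rm i}a_2$ and $v=r_1+{\rm i}r_2$. Equation~(\ref{eq:gw}) conserves $|\bm r|=1$ and $a_3+r_3=m$, and gives
\begin{align}
\dot u&={\rm i}a_3v-\gamma u,&
\frac{d|\bm a|^2}{dt}&=-2\gamma|u|^2,\nonumber\\
\dot r_3&=-{\rm Im}(u^*v),&
\frac{d(e^{\gamma t}u^*v)}{dt}&={\rm i}e^{\gamma t}(r_3|u|^2-a_3|v|^2).
\label{eq:uv}
\end{align}
Thus $|u|^2$ is integrable. Since all time derivatives are bounded, $u\to0$ and $\dot u\to0$, and hence $a_3v\to0$. As $|\bm a|$ is monotone, $a_3$ and $r_3$ converge, and in the limit either $a_3=0$ or $r_3=\pm1$. The case $r_3=1$ would require $a_3=m-1\le-1$, whereas $|\bm a|$ drops below one immediately. For $m\le-1$ the only remaining possibility is $r_3=-1$.

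For $m>-1$ we must exclude the limit $(a_3,r_3)=(m+1,-1)$. The last of Eqs.~(\ref{eq:uv}) shows that $e^{\gamma t}{\rm Re}(u^*v)$ keeps its initial value $4\nu(1-\nu)$. Therefore $e^{\gamma t}(|u|^2+|v|^2)\ge8\nu(1-\nu)$. If that limit were approached, the derivative of $e^{\gamma t}{\rm Im}(u^*v)$ would eventually stay below a negative constant. Then $\dot r_3>0$ at late times, which contradicts $r_3\to-1$. Hence $a_3\to0$, and Eq.~(\ref{eq:steady}) follows.

\subsection{Persistence of the transition}
\label{sec:persistence}
In this subsection, we show that the exact densities remain at the values (\ref{eq:steady}) for all times $1\ll t\ll z$. Specifically, fix $0<\tau\le1$ and let $t=\gamma z\tau/2$. For any sequence of finite regular bipartite lattices with $z\to\infty$,
\begin{equation}
\limsup_{T\to\infty}\,\limsup_{z\to\infty}\,\max_{T\le s\le t}|\nB(s)-\nB^*|\le K\tau^{1/7},
\label{eq:main1}
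\end{equation}
where $K$ is a numerical constant. In particular, $\nB(s)\to\nB^*$ whenever $s\to\infty$ and $s/z\to0$.

We first bound the entropy produced in the initial relaxation. By monotonicity of the relative entropy, $d_i$ is at least the same quantity computed from the reduced state of site $i$. The latter is a lower semicontinuous function of $\av{\bs_i}$. Along the Gutzwiller solution, it equals $2/\gamma$ times the derivative of the single-site entropy $f((1-|\bm a|)/2)$. The convergence at fixed times in Sec.~\ref{sec:gw}, Fatou's lemma, and Eq.~(\ref{eq:steady}) therefore give
\begin{equation}
\liminf_{T\to\infty}\,\liminf_{z\to\infty}\frac{S(T)}{N}\ge f(\nA^*).
\label{eq:ST}
\end{equation}

For $T\le s\le t$, the monotonicity of $S$ and subadditivity imply
\begin{equation}
S(T)\le S(s)\le Nf(\nA(s))+S(\rho_{\rm B}(s)).
\end{equation}
Choosing $p=\tau^{1/3}$ in Eq.~(\ref{eq:SB}), we obtain
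\begin{equation}
f(\nA^*)-f(\nA(s))\le K\tau^{1/3}\ln(e/\tau)+o(1),
\label{eq:deficit}
\end{equation}
where $o(1)$ is uniform in $s$ and refers to the iterated limit. If $\nu\ge1/4$, then $f'(\nA^*)=0$. If $\nu<1/4$, then $f'(\nA^*)>0$, while number conservation forces $\nA(s)\le2\nu=\nA^*$. Since $f''\le-4$, the left side of Eq.~(\ref{eq:deficit}) is in both cases at least $2(\nA(s)-\nA^*)^2$. This proves Eq.~(\ref{eq:main1}).

The proof identifies what protects the transition. Sublattice A has reached the largest entropy allowed by the particle number. It can leave this state only by passing entropy to B, which takes a time of order $z$ at least.

\subsection{Decay of the vacuum on the hypercubic lattice}
\label{sec:decay}
In this subsection, we show that the time window cannot be enlarged. Consider the hypercubic lattice with $0<\nu\le1/4$. There are constants $c_0,\tau_0>0$, depending only on $\nu$ and $\Gamma$, such that for $0<\tau\le\tau_0$ and $t=\gamma z\tau/2$,
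\begin{equation}
\liminf_{z\to\infty}\,\inf_{s\ge t}\nB(s)\ge\frac{c_0\tau}{\ln(1/\tau)}.
\label{eq:main2}
\end{equation}
Together with Eq.~(\ref{eq:main1}), this means that when $z\to\infty$ and $s\to\infty$, one has $\nB(s)\to0$ if and only if $s/z\to0$.

We prove that a nearly empty sublattice B forces entropy production at a rate of order $1/z$. Fix $i\in{\rm A}$. By translation invariance $d_i=d$. Write
\begin{equation}
H_i=-\frac{\tilde H}{\sqrt z},\qquad \tilde H=b_i^\dag c+c^\dag b_i,\qquad c=\frac1{\sqrt z}\sum_{j\sim i}b_j .
\end{equation}
The mode $c$ can be highly occupied even when $\nB$ is small, so we also introduce a filtered mode,
\begin{equation}
X=\sum_{j\in{\rm B}}Q_{ij}b_j,\qquad Q=\frac{\sqrt z\,P}{1+zP^2}.
\end{equation}
The matrix $Q$ connects opposite sublattices and has norm at most $1/2$. Hence $q=\sum_jQ_{ij}^2\le1/4$, and averaging over $i$ gives $\|X\|^2\le\nB/4$. By lattice symmetry, $Q_{ij}=\kappa/\sqrt z$ for all $j\sim i$, where $\kappa=[zP^2/(1+zP^2)]_{ii}$. Two distinct sites have at most two common neighbors, so $z(P^2)_{ii}=1$ and $z^2(P^4)_{ii}\le3$. The Schwarz inequality then gives $\kappa\ge1/(1+3)=1/4$.

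Let $R=(1+XX^\dag)^{-1}$ and $Z=RX$. Define
\begin{equation}
V_0=\frac12\int_{-\infty}^\infty e^{-|\theta|}\,e^{{\rm i}\theta\tilde H}b_ie^{-{\rm i}\theta\tilde H}d\theta,\quad
V=\frac{V_0-\sigma_i^3V_0\sigma_i^3}{2},\quad
F={\rm i}(Z^\dag V-V^\dag Z).
\end{equation}
The observable $F$ is bounded, is odd at $i$, and acts on no other site of A. With $\delta={\rm i}\sum_{k\ne i}[H_k,\,\cdot\,]$, we have
\begin{equation}
\frac{d\av F}{dt}=-\frac{\av{{\rm i}[\tilde H,F]}}{\sqrt z}+\av{\delta F-\gamma F}.
\label{eq:dF}
\end{equation}

We begin with the first term, for which ${\rm i}[\tilde H,F]=[\tilde H,Z]^\dag V-Z^\dag[\tilde H,V]+{\rm H.c.}$ Integration by parts in $\theta$ gives $\|[\tilde H,V_0]\|_\infty\le1$. The same bound holds for its even part $[\tilde H,V]$, so $\av{Z^\dag[\tilde H,V]}=O(\sqrt{\nB})$. Next, $[\tilde H,X]=\kappa b_ih_i^3$, and therefore
\begin{equation}
[\tilde H,Z]=\kappa b_iRh_i^3+[\tilde H,R]X ,
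\end{equation}
where $[\tilde H,R]$ is bounded. We have $\|h_i^3+1\|\le2\sqrt{\nB}$ and
\begin{equation}
(1+q)R-1=-RX^\dag X+2R\sum_jQ_{ij}^2n_j .
\end{equation}
The operator $RX^\dag$ is bounded because $X^\dag X\le XX^\dag+q$. It follows that $\|[\tilde H,Z]+\kappa'b_i\|=O(\sqrt{\nB})$, with $\kappa'=\kappa/(1+q)\ge1/5$.

To evaluate $b_i^\dag V$, put $\omega_+=(cc^\dag)^{1/2}$ and $\omega_-=(c^\dag c)^{1/2}$. Since $\omega_+^2-\omega_-^2=-h_i^3$ commutes with $c^\dag c$, these operators commute and $|\omega_+-\omega_-|\le1$. The blocks of $e^{{\rm i}\theta\tilde H}$ that are diagonal in $n_i$ are $\cos\theta\omega_\pm$. Hence
\begin{equation}
b_i^\dag V=\frac{n_i}{2}\int_{-\infty}^{\infty} e^{-|\theta|}\cos\theta\omega_-\cos\theta\omega_+\,d\theta
=\frac{n_i}{2}\sum_\pm\frac1{1+(\omega_+\pm\omega_-)^2}\ge\frac{n_i}4 .
\end{equation}
Using $\nA=2\nu-\nB$, we conclude that
\begin{equation}
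-\av{{\rm i}[\tilde H,F]}\ge\frac\nu5-K\sqrt{\nB}.
\label{eq:signal}
\end{equation}

We turn to the second term of Eq.~(\ref{eq:dF}). For $\alpha=1,2$, Eq.~(\ref{eq:odd}) gives
\begin{equation}
\|h_j^\alpha\|^2=\frac1z+\frac1z\sum_{k\sim j}\av{\sigma_k^\alpha(h_j^\alpha-\sigma_k^\alpha/z)}\le\frac1z+\sqrt d\,\Bigl(\|h_j^\alpha\|+\frac1z\Bigr),
\end{equation}
so that $\|h_j^\alpha\|\le K(z^{-1/2}+\sqrt d)$. Let $Y$ and $Y'$ be any of $c,c^\dag,X,X^\dag$. The operator $\delta Y$ is obtained from $\delta b_j=-{\rm i}\sigma_j^3z^{-1}\sum_{k\sim j,\,k\ne i}b_k$ or its adjoint, and commutes with $\bs_i$. Restoring the term $k=i$ changes it by $O(z^{-1/2})$. The matrices $\sqrt zP$ and $Q$ have norm at most $\sqrt z$, and their rows have length at most one. Averaging over $i$ in the first estimate below, and using the Schwarz inequality for the rows in the second, we get
\begin{equation}
\|\delta Y\|\le K(1+\sqrt{zd}),\qquad \|[\delta Y,Y']\|_\infty\le2 .
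\label{eq:deltaY}
\end{equation}
Consider the bounded operators $\bs_i$, $e^{{\rm i}\theta\tilde H}$, $R$, $RX$, $X^\dag R$, and $X^\dag RX$. By the resolvent and Duhamel formulas, any derivation $\delta'$ that annihilates $\bs_i$ maps a product of these to a finite sum or integral of terms $W(\delta'Y)W'$, where $W$ and $W'$ are again such products. We use this first with $\delta'=\delta$. We then use it with $\delta'=[\delta Y,\,\cdot\,]$ to move $\delta Y$ to the right of $W'$, which costs a bounded commutator by Eq.~(\ref{eq:deltaY}). The resulting powers of $|\theta|$ are integrable against $e^{-|\theta|}$. Thus $\|\delta F\|\le K(1+\sqrt{zd})$.

Since $\delta F-\gamma F$ is odd at $i$, Eqs.~(\ref{eq:odd}), (\ref{eq:dF}), and (\ref{eq:signal}) yield
\begin{equation}
\sqrt z\,\frac{d\av F}{dt}\ge\frac\nu5-K\bigl(\sqrt{\nB}+\sqrt{zd}+zd\bigr).
\end{equation}
We average this over $[T,t]$. The left side tends to zero, because $F$ is bounded and $t$ is proportional to $z$. By Eq.~(\ref{eq:main1}), $K\sqrt{\nB}\le\nu/10$ on this interval if $\tau_0$ is small, and $T$ and then $z$ are large. The time average of $zd$ is therefore at least a constant $c_1>0$ that depends only on $\nu$ and $\Gamma$. Equations~(\ref{eq:production}) and (\ref{eq:ST}) give
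\begin{equation}
\liminf_{z\to\infty}\frac{S(t)}N\ge f(2\nu)+\frac{c_1\gamma^2\tau}{4}.
\end{equation}
For every $s\ge t$ we have $S(t)\le S(s)\le N[f(2\nu)+f(\nB(s))]$, since $\nA(s)\le2\nu\le1/2$. Hence $f(\nB(s))\ge c_1\gamma^2\tau/4-o(1)$, which proves Eq.~(\ref{eq:main2}).

\subsection{Drift of the transition point on the Bethe lattice}
\label{sec:drift}
In this subsection, we determine the evolution of the finite-density state on the time scale $z$. On the Bethe lattice, fix $\tau>0$ with $(1+\tau)(4\nu-2)^2<1$ and let $t=\gamma z\tau/2$. Then, as $z\to\infty$, the state of each site of A at time $t$ becomes maximally mixed, $\nB\to2\nu-1/2$, and
\begin{equation}
|\Psi_{\rm B}|^2\to\frac{1-(1+\tau)(4\nu-2)^2}{4}.
\label{eq:main3}
\end{equation}
Including the particle-hole image, this law holds for $\nu_{\rm c}(\tau)<\nu<1-\nu_{\rm c}(\tau)$, where
\begin{equation}
\nu_{\rm c}(\tau)=\frac12-\frac1{4\sqrt{1+\tau}} .
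\label{eq:nuc}
\end{equation}
The condensate density vanishes linearly as $\nu$ decreases to $\nu_{\rm c}(\tau)$. Since it cannot become negative, its limit cannot be analytic there. The transition point of Ref.~\cite{asai} is the end point $\nu_{\rm c}(0)=1/4$ of this line.

In the proof, $\bm a=\av{\bs_i}$ and $\bm r=\av{\bs_j}$ are the exact Bloch vectors, which satisfy $a_3+r_3=m$. We put $\ve=z^{-1/2}$ and
\begin{equation}
\bm\eta_x=\bm h_x-\av{\bm h_x},\qquad \bm\xi_x=\bs_x\times\Pi\bm\eta_x,\qquad C=\av{\bs_i\otimes\bm\eta_i}.
\end{equation}
By Eq.~(\ref{eq:tree}), $\|\bm\eta_x\|$, $\|\bm\xi_x\|$, and $|C|$ are $O(\ve)$ at all times. Define the matrix $M$ by $M\bm x=\bm x\times\Pi\bm r-\gamma\Pi\bm x$, so that $\mathcal L\bs_i=M\bs_i+\bm\xi_i$. Symmetry gives $\dot{\bm r}=\av{\bm h_i\times\Pi\bs_i}$, and therefore
\begin{equation}
\dot{\bm a}=M\bm a+O(|C|),\qquad \dot{\bm r}=\bm r\times\Pi\bm a+O(|C|),\qquad
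\frac12\frac{d|\bm r|^2}{dt}=\av{\bs_i\cdot\bm w},
\label{eq:ar}
\end{equation}
where $\bm w=\Pi(\bm r\times\bm\eta_i)$. In particular, $|\bm r(s)|^2=1+O(\ve s)$. We also differentiate $C=\av{\bs_i\otimes(\bs_j-\bm r)}$ and average over $j\sim i$. This gives
\begin{equation}
\dot C=MC+C\Omega+\av{\bm\xi_i\otimes\bm\eta_i}+\av{\bs_i\otimes((P\bm\xi)_i-\av{\bm\xi_j})}=MC+C\Omega+O(\ve^2),
\label{eq:C}
\end{equation}
where the antisymmetric matrix $\Omega$ generates rotations about $\Pi\bm a$, and Eq.~(\ref{eq:tree}) was used in the last step. Since $C(0)=0$, we have $C=O(\ve^2)$ at fixed times.

We first show that the fast variables relax. Choose $v_0>0$ with $v_0^2<1-(1+\tau)m^2$. The eigenvalues of $M$ are $-\gamma$ and the roots of $\mu^2+\gamma\mu+|\Pi\bm r|^2$. For $|\Pi\bm r|\ge v_0$, the equation $M^{\rm T}\Sigma+\Sigma M=-1$ thus has a positive definite solution $\Sigma$ that depends smoothly on $\bm r$. The Lyapunov function $\bm x\cdot\Sigma\bm x$ provides constants $\vartheta,g>0$ and $K_0\ge1$ with the following property. As long as $|\Pi\bm r|\ge v_0$ and $|\dot{\bm r}|\le2\vartheta$, the propagator of $M$ from $s'$ to $s$ has norm at most $K_0e^{-g(s-s')}$. We decrease $\vartheta$ so that $1-(|m|+\vartheta)^2>v_0^2$.

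By Secs.~\ref{sec:gw} and \ref{sec:infinite}, there is a fixed $T$ with $|\bm a(T)|\le\vartheta/(2K_0)$ for all large $z$. Let $I\subset[T,t]$ be the maximal interval starting at $T$ on which $|\bm a|\le\vartheta$ and $|\Pi\bm r|\ge v_0$. On $I$ we have $|\dot{\bm r}|\le2\vartheta$. Equations~(\ref{eq:C}) and (\ref{eq:ar}) then give $C=O(\ve^2)$ and $|\bm a(s)|\le\frac12\vartheta e^{-g(s-T)}+O(\ve^2)$. The first condition defining $I$ is thus never saturated. The second is not saturated at times $O(\ln z)$, because $|\Pi\bm r|^2=|\bm r|^2-(m-a_3)^2$. On $I$, after a time $O(\ln z)$, we have
\begin{equation}
|\bm a|,\ |\dot{\bm r}|,\ |C|=O(\ve^2),\qquad\|\bm h_j\|=O(\ve).
\label{eq:fast}
\end{equation}
In Appendix~\ref{app:three} we deduce that on $I$, after a time $T'=O(\ln z)$, distinct neighbors $i,k$ of $j$ satisfy
\begin{equation}
\av{\bs_i\otimes\bs_k\otimes\bs_j}=O(\ve^{5/2}).
\label{eq:three}
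\end{equation}

We now compute the slow change of $|\bm r|^2$ on $I\cap[T',t]$ by the perturbed test function method~\cite{kushner}. That is, we look for an observable $\bs_i\cdot\bm\chi(\bm h_i)$ whose time derivative cancels $\av{\bs_i\cdot\bm w}$. We drop the index $i$ and, for the moment, treat $\bm h$ as a commuting variable. Put $\bm u=\Pi\bm h\times\bm e_3$, $y=|\Pi\bm h|^2$, and $y_0=|\Pi\bm r|^2$. An exact cancellation would require the singular function $1/y$. Instead, for an integer $\ell\ge1$, we use the polynomial $\phi$ defined by
\begin{equation}
1-y\phi(y)=(1-y/2)^\ell(1-y/y_0),
\end{equation}
and set $\bm\chi=\gamma^{-1}(\bm w+\zeta\bm u)+\zeta\bm e_3$ with $\zeta=-(\bm u\cdot\bm w)\phi(y)$. Substitution gives
\begin{equation}
\Pi\bm h\times\bm\chi-\gamma\Pi\bm\chi=-\bm w-\frac{\bm e_3}{\gamma}(\bm w\cdot\bm u)(1-y/2)^\ell(1-y/y_0).
\label{eq:cell}
\end{equation}
We turn $\bm\chi$ into an operator by symmetric ordering. With $\delta={\rm i}\sum_{k\ne i}[H_k,\,\cdot\,]$ as before,
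\begin{align}
\frac{d\av{\bs\cdot\bm\chi}}{dt}={}&\av{\bs\cdot(\Pi\bm h\times\bm\chi-\gamma\Pi\bm\chi)}-\frac{\rm i}2\sum_{\alpha=1,2}\av{[h^\alpha,\chi^\alpha]}\nonumber\\
&+\av{\bs\cdot\delta\bm\chi}+\av{\bs\cdot(\dot{\bm r}\cdot\partial_{\bm r})\bm\chi},
\label{eq:four}
\end{align}
where the products of $\bm h$ and $\bm\chi$ in the first term are symmetrized.

Two facts are used to estimate these four terms. For any ordered polynomial $p$, replacing factors one at a time from the right gives $\|p(\bm h)-p(\bm r)\|=O(\ve)$, and hence $\av{\bs\,p(\bm h)}=O(\ve)$. Also, $[h^\alpha,h^\beta]=2{\rm i}\ve^2\sum_\mu\epsilon_{\alpha\beta\mu}h^\mu$, so reordering changes a polynomial by $\ve^2$ times another polynomial. We write $O_\ell$ when the constant depends on $\ell$. By Eq.~(\ref{eq:fast}), the fourth term of Eq.~(\ref{eq:four}) is $O_\ell(\ve^3)$.

In the first term we may use the right side of Eq.~(\ref{eq:cell}), ordered as written, with an error $O_\ell(\ve^3)$. The operator $y=(h^1)^2+(h^2)^2$ satisfies $(u^\alpha)^2\le y\le2$, so
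\begin{equation}
\|u^\alpha(1-y/2)^\ell\|_\infty^2\le\max_{0\le y\le2}y(1-y/2)^{2\ell}\le1/\ell .
\end{equation}
The outer factors obey $\|\bm w\|,\ \|1-y/y_0\|=O(\ve)$ independently of $\ell$. The first term is therefore $-\av{\bs\cdot\bm w}+O(\ve^2\ell^{-1/2})+O_\ell(\ve^3)$.

The second term equals $\ve^2\sum_{\alpha=1,2}\sum_{\beta,\mu}\epsilon_{\alpha\beta\mu}r_\mu\,\partial\chi^\alpha/\partial h^\beta+O_\ell(\ve^3)$, with the derivative taken at $\bm h=\bm r$. Choose the first axis along $\Pi\bm r$. Since $\phi(y_0)=1/y_0$, the part of $\Pi\bm\chi$ linear in $\bm\eta$ is $\gamma^{-1}w^1\bm e_1=-\gamma^{-1}r_3(\bm\eta\cdot\bm e_2)\bm e_1$. The second term is thus $-r_3^2/(\gamma z)+O_\ell(\ve^3)$.

The third term is a sum of expressions $\av{\sigma^\alpha p(\bm h)\,\delta h^\beta\,p'(\bm h)}$ with polynomials $p,p'$, where
\begin{equation}
\delta\bm h=\frac1z\sum_{j\sim i}\bs_j\times\Pi(\bm h_j-\bs_i/z).
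\end{equation}
The family $\bs_j\times\Pi\bm h_j$ has mean $\dot{\bm r}$ and seminorm $O(\ve)$. Equations~(\ref{eq:tree}) and (\ref{eq:fast}) thus give $\|\delta\bm h\|=O(\ve^2)$. The commutator $[\delta h^\beta,h^\mu]$ is $\ve^2$ times a bounded operator of seminorm $O(\ve)$. Consequently, moving $\delta h^\beta$ to the right and then replacing $\bm h$ by $\bm r$ costs $O_\ell(\ve^3)$. What remains is a multiple of $\av{\sigma^\alpha\delta h^\beta}$, which is $O(\ve^{5/2})$ by Eq.~(\ref{eq:three}).

Adding Eq.~(\ref{eq:four}) to the last of Eqs.~(\ref{eq:ar}) and using $r_3=m+O(\ve^2)$, we arrive at
\begin{equation}
\frac d{dt}\Bigl(\frac{|\bm r|^2}2+\av{\bs\cdot\bm\chi}\Bigr)=-\frac{m^2}{\gamma z}+O(z^{-1}\ell^{-1/2})+O_\ell(z^{-5/4}).
\end{equation}
Here $\av{\bs\cdot\bm\chi}=O_\ell(\ve)$ and $|\bm r(T')|\to1$. We integrate from $T'$, and let first $z$ and then $\ell$ tend to infinity. Uniformly for $s\in I\cap[T',t]$, we find
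\begin{equation}
|\Pi\bm r(s)|^2=1-m^2-\frac{2m^2s}{\gamma z}+o(1).
\end{equation}
For large $z$ the right side stays strictly above $v_0^2$. Hence $I=[T,t]$, which completes the proof of Eq.~(\ref{eq:main3}).

The result has a simple interpretation. The maximally mixed sites of A exert a random field of strength $z^{-1/2}$ on each site of B. The component perpendicular to $\Pi\bm r$ is proportional to the particle current into those sites, and it cannot accumulate because their occupations are bounded. The parallel component does accumulate, and it shortens $\bm r$ at a rate proportional to $r_3^2$. Since number conservation fixes $r_3=m$, the condensate bears the whole loss. At half filling, where $m=0$, it does not decay on the time scale $z$.

\section{Summaries}
\label{sec:summaries}
We have determined how long the transition found in Ref.~\cite{asai} survives in the exact many-body dynamics. The sublattice densities take their Gutzwiller steady values for $1\ll t\ll z$ on every regular bipartite lattice. On the hypercubic lattice the vacuum state is metastable, with a lifetime of order $z$. On the Bethe lattice the condensate of the finite-density state decays according to Eq.~(\ref{eq:main3}), and the point $\nu=1/4$ extends to the line (\ref{eq:nuc}) in the plane of filling and time.

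We have not determined the state at $\nu<\nu_{\rm c}(\tau)$ for finite $\tau$. It would also be interesting to prove Eq.~(\ref{eq:main3}) on the hypercubic lattice. We expect it to hold there, but our derivation relies on Eq.~(\ref{eq:tree}), which uses the spectral gap of the tree. Finally, all our results concern the hardcore limit, and a finite on-site interaction requires a separate analysis.

\appendix
\section{Variance at fixed times}
\label{app:variance}
We prove Eq.~(\ref{eq:variance}) by an argument of the Lieb-Robinson type~\cite{lieb}. It suffices to treat finite graphs of degree at most $z$. Put $F(t)=e^{t\mathcal L}F$ and $o_x(t)=\osc_xF(t)$. Let $H_{xy}$ be the hopping term on a bond, with $\|H_{xy}\|_\infty=1/z$. Removing the bonds at $x$ from $\mathcal L$ leaves a generator that commutes with $\mathcal E_x$ and generates contractions in operator norm. The removed terms satisfy
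\begin{equation}
\|[H_{xy},F(t)]\|_\infty=\|[H_{xy},F(t)-\mathcal E_x\mathcal E_yF(t)]\|_\infty\le\frac2z\,[o_x(t)+o_y(t)].
\end{equation}
Duhamel's formula for $(1-\mathcal E_x)F(t)$ gives $o_x(t)\le o_x(0)+4\int_0^t[o_x+(Po)_x]\,ds$. Since $P$ has norm at most one, $\sum_xo_x(t)^2\le e^{16t}\sum_xo_x(0)^2$.

Differentiating $\Tr\rho(s)F(t-s)^2$ with respect to $s$, we obtain
\begin{equation}
\Var_tF=\Var_0F(t)+\frac\gamma2\int_0^t\sum_{i\in{\rm A}}\Tr\rho(s)\bigl[\sigma_i^3F(t-s)\sigma_i^3-F(t-s)\bigr]^2ds .
\end{equation}
Each trace is at most $4o_i(t-s)^2$. Let $\psi$ be the initial product vector, and let $\pi_x$ project onto the state of site $x$ orthogonal to its initial state. Then $1-|\psi\rangle\langle\psi|\le\sum_x\pi_x$ and $\pi_x(\mathcal E_xF(t))\psi=0$. Hence $\Var_0F(t)\le\sum_xo_x(t)^2$, and Eq.~(\ref{eq:variance}) follows.

\section{Three-site correlations on the Bethe lattice}
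\label{app:three}
We prove Eq.~(\ref{eq:three}) on the part of $I$ where Eq.~(\ref{eq:fast}) holds. Let $X$ be a covariant Hermitian family on A. Let $Y$ be a bounded operator acting on $j$ and on at most two of its neighbors, and let $i\ne k$ be two other neighbors of $j$. By symmetry, $\av{X_iY\sigma_k^\alpha}$ does not depend on the choice of $i$ and $k$. We average over these choices, add and subtract the terms with $i=k$, and use the Schwarz inequality. This gives
\begin{equation}
|\av{X_iY\sigma_k^\alpha}|\le K\bigl[\|PX\|(\|h_j^\alpha\|+\ve^2)+\ve^2\|X\|\bigr].
\label{eq:average}
\end{equation}
If $X$ is a component of $\bs$, the right side is $O(\ve^2)$. If $X$ is a component of $\bm\xi$, then $\|X\|=O(\ve)$ and $\av X=O(|C|)=O(\ve^2)$. In this case Eq.~(\ref{eq:tree}) gives $\|PX\|=O(\ve^2)$, and the right side is $O(\ve^3)$.

Consider the tensor $G=\av{\bs_{i_1}\otimes\bs_{i_2}\otimes\bs_{i_3}\otimes\bs_{i_4}}$ for four distinct neighbors of $j$. Its derivative consists of $M$ acting on each index in turn, and of four terms in which one $\bs$ is replaced by $\bm\xi$. The latter are $O(\ve^3)$ by Eq.~(\ref{eq:average}). Since the propagator of $M$ decays exponentially, $G=O(\ve^3)$ after a further time $O(\ln z)$.

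Next let $W=[z(z-1)]^{-1}\sum_{i\ne k}\sigma_i^\alpha\sigma_k^\beta$, where the sum runs over neighbors of $j$. In $\av{W^2}$, the terms with four distinct sites are components of $G$. Those with three distinct sites have total weight $O(\ve^2)$, and each is $O(\ve^2)$ by Eq.~(\ref{eq:average}). The remaining terms have total weight $O(\ve^4)$. Hence $\|W\|=O(\ve^{3/2})$.

Finally, the derivative of $\av{\bs_i\otimes\bs_k\otimes\bs_j}$ consists of $M$ acting on each of the first two indices, and of the source
\begin{equation}
\av{\bm\xi_i\otimes\bs_k\otimes\bs_j}+\av{\bs_i\otimes\bm\xi_k\otimes\bs_j}+\av{\bs_i\otimes\bs_k\otimes(\bs_j\times\Pi\bm h_j)} .
\end{equation}
The first two terms are $O(\ve^3)$ by Eq.~(\ref{eq:average}). Averaging the third over $i\ne k$ bounds its components by $K\|W\|\|\bm h_j\|=O(\ve^{5/2})$. The exponential decay of the propagator then gives Eq.~(\ref{eq:three}) after another time $O(\ln z)$.

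\end{document}
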